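\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\def\pf{\noindent{\bf Proof:}~ }
\def\eop{\hfill\rule{2.0mm}{2.0mm}\medskip}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\SCT}{\mathrm{SCT}}
\newcommand{\vc}{v_{\mathrm{Cl}}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent$#1^\circ$ }

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{conjecture}[proposition]{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title{\sc On the Uniqueness and Non-uniqueness of Canham Minimizers beyond the Clifford Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

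\centerline{\bf Abstract:}
The Canham problem asks for a closed surface of least Willmore energy with given genus and isoperimetric ratio. In genus 1, its solution is known to be unique for the ratios in the interval $[\vc,1)$ swept out by the M\"obius images of the Clifford torus. We extend uniqueness to a larger interval $(\vc-\varepsilon,1)$, and show that the new solutions are surfaces of revolution. We also prove uniqueness and rotational symmetry in genus 0 for ratios close to $1$. Yu and Chen conjectured that in genus 0 both properties hold for every ratio. We disprove this conjecture: for some ratio, the least energy among spheres of revolution is attained by two different shapes.

\section{Uniqueness problem in the Canham model}\label{sec:intro}

Is the shape of a vesicle decided by its area and its volume? In the model of Canham \cite{Canham} and Helfrich \cite{Helfrich}, a membrane without spontaneous curvature bends as little as these two quantities and its topology allow. The question then becomes one about the uniqueness of a minimizer.

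Unless stated otherwise, a surface $S$ is smooth, closed, connected and embedded in $\bR^3$. We write $n$ for its outward normal, $\II$ for its second fundamental form, $K$ for its Gauss curvature, and $H=(\kappa_1+\kappa_2)/2$, with the sign for which $H=1$ on the unit sphere. If $S$ has area $A$ and encloses the volume $V$, its \textbf{Willmore energy} and \textbf{isoperimetric ratio} are
$$
W(S)=\int_S H^2\,dA,\qquad v(S)=6\sqrt{\pi}\,V/A^{3/2}\in(0,1].
$$
Both are invariant under homotheties, that is, compositions of isometries and dilations, and `unique' always means unique up to homothety. The energy is invariant under all M\"obius transformations.

The \textbf{Canham problem} $(P_g)$ is to minimize $W$ over the surfaces of genus $g$ with $v(S)=v_0$. We consider $(P_0)$, $(P_1)$, and the problem $(P_\rot)$ obtained by restricting $(P_0)$ to surfaces of revolution. Their minimum values are denoted by $\beta_0(v_0)$, $\beta_1(v_0)$ and $\beta_\rot(v_0)$.

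Existence is well understood. For every $v_0\in(0,1)$, each of the three problems has a solution, and its energy is less than $8\pi$. This is due to Schygulla \cite{Sch} for $(P_0)$, to Metsch \cite[Theorem 1.1]{Metsch} for $(P_\rot)$, and to the combined work \cite{KMR,MS,Scharrer,KM} for $(P_1)$. Schygulla also proved that $\beta_0$ is continuous and strictly decreasing on $(0,1]$, with $\beta_0(1)=4\pi$.

\subsection{Uniqueness in the Clifford range}
Let $T$ be the torus of revolution about the $x_3$-axis, centered at the origin, with radii $\sqrt2$ and $1$. Its isoperimetric ratio is
$$
\vc=\tfrac32(2\pi^2)^{-1/4}\approx0.71 .
$$
Marques and Neves \cite{MN} proved that every torus has $W\geq2\pi^2$, with equality exactly for the M\"obius images of $T$. Yu and Chen \cite{YC} classified these images up to homothety, and showed that they are distinguished by $v$ provided that a certain P-recursive sequence is positive. Melczer and Mezzarobba \cite{MM} proved the positivity, and Bostan and Yurkevich \cite{BY} reached the same conclusion about $v$ by hypergeometric formulas. The outcome is:

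\begin{theorem}[\cite{MN,YC,MM,BY}]\label{thm:known}
The isoperimetric ratios of the M\"obius images of $T$ fill the interval $[\vc,1)$, and two images with the same ratio are homothetic. Hence $(P_1)$ has a unique solution for each $v_0\in[\vc,1)$.
\end{theorem}

The analogous question for rectangular Clifford tori, which are not Canham minimizers, is answered in \cite{BYY}.

\subsection{Conjectured uniqueness in genus $0$ and $1$}
Theorem~\ref{thm:known} settles the last part of the following conjecture.

\begin{conjecture}[Yu and Chen {\cite[Conjecture 1.1]{YC}}]\label{conj}
For $g\in\{0,1\}$ and every $v_0\in(0,1)$, problem $(P_g)$ has exactly one solution. This solution is
\begin{enumerate}
\item[(i)] a surface of revolution if $g=0$;
\item[(ii)] a surface of revolution if $g=1$ and $v_0\leq\vc$;
\item[(iii)] a M\"obius image of $T$ if $g=1$ and $v_0\geq\vc$.
\end{enumerate}
\end{conjecture}

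In case (iii) the constraint costs no energy, and the solutions are explicit. Elsewhere the constraint is active, and to our knowledge neither uniqueness nor symmetry has been proved for a single value of $v_0$. Nagasawa and Takagi \cite{NT} constructed critical surfaces of revolution bifurcating from the round sphere, and the degeneration of minimizers as $v_0\to0$ is described in \cite{Sch,KL,Metsch,SSW}. Most of the remaining evidence is numerical \cite{SBL,Seifert}, and not all of it favors the conjecture. The computations of Seifert, Berndl and Lipowsky \cite{SBL} indicate that the best sphere of revolution jumps from a prolate to an oblate shape near $v_0=0.65$, and again to a cup shape near $v_0=0.59$.

\subsection{This paper}
We study cases (i) and (ii) in four steps.
\begin{itemize}
\item[I.] We bound the Lagrange multiplier of every solution by an absolute constant. The bound comes from the second variation along a shear, so it persists as $v_0\to1$, where the constraint degenerates, and as $v_0\to0$. It yields smooth compactness of solutions.
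\item[II.] Near $T$, the energy is nondegenerate across the M\"obius orbit of $T$, while the isoperimetric ratio is nondegenerate along it. Together these facts confine the solutions with $v_0$ slightly below $\vc$ to a single curve.
\item[III.] Near the round sphere, a cubic term forces rotational symmetry and selects the prolate shape.
\item[IV.] At a pole of a non-round critical surface of revolution, $H$ never equals
$$
H_0:=A/(3V).
$$
Call a sphere of revolution \textbf{pointed} if $H>H_0$ at both poles. We show that the solutions of $(P_\rot)$ are pointed for $v_0$ near $1$ and are not pointed for $v_0$ near $0$. A jump must therefore occur in between.
\end{itemize}

The results are as follows. The first one extends Theorem~\ref{thm:known} into the range where the constraint is active.

\begin{theorem}\label{thm:torus}
There is an $\varepsilon>0$ such that $(P_1)$ has a unique solution for every $v_0\in(\vc-\varepsilon,1)$. For $v_0\in(\vc-\varepsilon,\vc]$ the solution is a surface of revolution with a plane of mirror symmetry orthogonal to its axis, and
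$$
\beta_1(v_0)=2\pi^2+\gamma\,(\vc-v_0)^2+O\big((\vc-v_0)^3\big)
$$
for a constant $\gamma>0$.
\end{theorem}

\begin{theorem}\label{thm:sphere}
There is an $\varepsilon>0$ such that $(P_0)$ has a unique solution for every $v_0\in(1-\varepsilon,1)$. The solution is a prolate, pointed surface of revolution with a plane of mirror symmetry orthogonal to its axis, and
$$
\beta_0(v_0)=4\pi+8\pi(1-v_0)-\frac{32\pi}{35}\Big(\frac53(1-v_0)\Big)^{3/2}+O\big((1-v_0)^2\big).
$$
\end{theorem}

\begin{theorem}\label{thm:jump}
There is a $v_*\in(0,1)$ at which $(P_\rot)$ has two non-homothetic solutions. At this ratio, either $(P_0)$ has two non-homothetic solutions, or none of its solutions is a surface of revolution. In particular, Conjecture~\ref{conj} is false in genus $0$.
\end{theorem}

Sections~\ref{sec:I}--\ref{sec:IV} contain Steps I--IV.

\section{Step I: Compactness of solutions}\label{sec:I}

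Write $i_q(x)=q+(x-q)/|x-q|^2$ for the inversion centered at $q$. A \emph{Willmore surface} is one that satisfies $\Delta H+2H(H^2-K)=0$. We use the following known facts.
\begin{itemize}
\item[(F1)] A closed immersed surface with $W<8\pi$ is embedded (Li and Yau \cite{LY}).
\item[(F2)] $\operatorname{diam}S\leq C\sqrt{A(S)W(S)}$ for an absolute constant $C$ (Simon \cite[Lemma 1.1]{Simon}).
\item[(F3)] A Willmore surface of genus $0$ with $W<8\pi$ is a round sphere (Bryant \cite{Bryant}).
\item[(F4)] Let $\Sigma\subset\bR^3$ be a noncompact, properly embedded Willmore surface with $\int_\Sigma|\II|^2<\infty$ and $\limsup_{\sigma\to\infty}{\rm Area}(\Sigma\cap B_\sigma(0))/(\pi\sigma^2)<2$. If $q\notin\Sigma$, then $i_q(\Sigma)\cup\{q\}$ is a smooth closed Willmore surface (Kuwert and Sch\"atzle \cite[Lemma 4.1]{KS}).
\item[(F5)] If $q$ tends to a point of $S$ along the outward normal, then $v(i_q(S))\to1$ (Yu and Chen \cite[Theorem 3.1]{YC}).
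\end{itemize}
We also need Simon's monotonicity formula \cite{Simon}, in a form that passes easily to limits.

\begin{lemma}\label{lem:mono}
For every surface $S$ and every open ball $B$ of radius $\sigma$,
\begin{equation}\label{eq:mono}
\int_{S\cap B}\Big(\frac2\sigma-|H|\Big)^2dA\leq W(S).
\end{equation}
Consequently ${\rm Area}(S\cap B)\leq\sigma^2W(S)$.
\end{lemma}
\pf
By approximation, assume that $\partial B$ is transverse to $S$. Center $B$ at $0$ and let $Y=x/\max(|x|,\sigma)^2$. Then $\operatorname{div}_SY=2/\sigma^2$ inside $B$ and $\operatorname{div}_SY=2(Y\cdot n)^2$ outside. The identity $\int\operatorname{div}_SY=2\int H\,Y\cdot n$ gives
$$
\int_{S\cap B}\big(\sigma^{-2}-H\,Y\cdot n\big)=\int_{S\setminus B}\big(H\,Y\cdot n-(Y\cdot n)^2\big)\leq\frac14\int_{S\setminus B}H^2 .
$$
Since $|Y|\leq1/\sigma$, this implies \eqref{eq:mono}. The area bound follows by the triangle inequality in $L^2$.
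\eop

\subsection{First and second order conditions}
Put $J=-\log v$. Under a variation with normal speed $\phi$,
$$
\delta W=-\int_S\big(\Delta H+2H(H^2-K)\big)\phi\,dA,\qquad
\delta J=\frac3A\int_S(H-H_0)\phi\,dA .
$$
Let $S$ solve one of the three problems with $v_0<1$. By Alexandrov's theorem $H$ is not constant, so the variation $\phi=H-H_0$ changes $J$ to first order. It also preserves rotational symmetry. Hence $\beta_0$, $\beta_1$ and $\beta_\rot$ are upper semicontinuous on $(0,1)$. Moreover, $S$ is a critical point of $W-\lambda J$ for a unique multiplier $\lambda\in\bR$:
\begin{equation}\label{eq:EL}
\Delta H+2H(H^2-K)=\frac{3\lambda}{A}(H_0-H).
\end{equation}
For $(P_\rot)$, symmetric variations suffice to derive \eqref{eq:EL}, since both sides are symmetric functions. Homotheties do not change $\lambda$. Note that $H_0=1/v_0$ when $A=4\pi$.

Let $S_t$ be a smooth family with $S_0=S$, rotationally symmetric in the case of $(P_\rot)$. Then
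\begin{equation}\label{eq:second}
\frac{d}{dt}J(S_t)\Big|_{t=0}=0\quad\Longrightarrow\quad\frac{d^2}{dt^2}(W-\lambda J)(S_t)\Big|_{t=0}\geq0 .
\end{equation}
Indeed, a correction of size $O(t^2)$ in the direction $H-H_0$ restores the constraint. It does not alter this second derivative, because $S$ is critical for $W-\lambda J$.

\subsection{A bound for the multiplier}
\begin{proposition}\label{prop:lambda}
There is an absolute constant $\Lambda$ such that $0\leq\lambda\leq\Lambda$ for every solution of $(P_0)$, $(P_1)$ or $(P_\rot)$ with $0<v_0<1$.
\end{proposition}
\pf
The first step is the M\"obius argument behind the monotonicity of $\beta_g$; compare \cite{MS}.

\step1 Suppose $\lambda<0$. A small variation with speed $H-H_0$ produces a surface $S'$ with $v(S')<v_0$ and $W(S')<W(S)$. Let $p$ be a highest point of $S'$ or, for $(P_\rot)$ with vertical axis, its upper pole. The vertical ray above $p$ is normal to $S'$ and lies outside it. As $q$ descends this ray from infinity, $v(i_q(S'))$ moves continuously from $v(S')$ to $1$, by (F5). Some $i_q(S')$ is therefore a competitor with less energy than $S$. This contradiction shows that $\lambda\geq0$.

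\step2 Normalize $A(S)=4\pi$ and $0\in S$. For $(P_\rot)$, let the axis be the $x_3$-axis. By (F2), $S\subset B_D(0)$ for an absolute constant $D$. By Gauss--Bonnet, $\int|\II|^2=4W-4\pi\chi(S)\leq32\pi$.

Given a function $f(x_1,x_2)$, let $S_t$ be the image of $S$ under the shear $x\mapsto x+tf e_3$. The shear preserves volume. It multiplies the area element by
$$
\big[(1+t\,e_3\cdot\nabla^Sf)^2+t^2n_3^2|\nabla^Sf|^2\big]^{1/2},
$$
where $\nabla^Sf$ is the tangential part of the gradient $Df$. Since $Df$ is horizontal, $|\nabla^Sf|^2\geq n_3^2|Df|^2$. With primes denoting $t$-derivatives, it follows that
$$
A''(0)=\int_Sn_3^2|\nabla^Sf|^2\geq\int_Sn_3^4|Df|^2 .
$$
The mean curvature of $S_t$ is an affine function of the second fundamental form of $S$, with coefficients depending smoothly on $t$, $n$, $Df$ and $D^2f$. Thus $|W''(0)|\leq C\int(1+|\II|^2)$, where $C$ depends only on a bound for $\|f\|_{C^2(B_D)}$. If $A'(0)=0$, then $J'(0)=0$ and $J''(0)=3A''(0)/(8\pi)$, so \eqref{eq:second} gives
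\begin{equation}\label{eq:shear}
\frac{3\lambda}{8\pi}\int_Sn_3^4|Df|^2\leq36\pi C .
\end{equation}

\step3 The number $A'(0)$ is linear in $f$. For any two functions $f_1,f_2$, it therefore vanishes for some $f=f_1\cos\tau+f_2\sin\tau$. It remains to choose $f_1,f_2$ so that the integral in \eqref{eq:shear} has an absolute positive lower bound.

For $(P_0)$ and $(P_1)$, take $f_1=x_1$ and $f_2=x_2$, so that $|Df|=1$. The average of $(n\cdot e)^4$ over all unit vectors $e$ is $1/5$. Hence we may rotate $S$ beforehand so that $\int n_3^4\geq4\pi/5$.

For $(P_\rot)$, take $f_1=r^2$ and $f_2=r^4$, where $r^2=x_1^2+x_2^2$. Let $R=\max_Sr$. At most $2D/R+1$ balls of radius $2R$ are needed to cover $S$, so Lemma~\ref{lem:mono} gives $4\pi\leq32\pi R(2D+R)$. Thus $R\geq R_0$ for an absolute constant $R_0>0$. The surface projects onto the disc $r\leq R$, and H\"older's inequality yields
$$
\int_{r<R_0}|Df|^{1/2}dx_1dx_2\leq\int_S|n_3|\,|Df|^{1/2}dA\leq(4\pi)^{3/4}\Big(\int_Sn_3^4|Df|^2dA\Big)^{1/4}.
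$$
The left-hand side is a positive, continuous, periodic function of $\tau$, and does not depend on $S$.
\eop

\subsection{Smooth convergence}
\begin{theorem}\label{thm:compact}
Let $S_k$ be solutions of area $4\pi$, with ratios $v_k<1$ converging to $v_\infty$, in one of the following cases:
\begin{itemize}
\item[(a)] the problem is $(P_0)$ and $v_\infty=1$;
\item[(b)] the problem is $(P_1)$ and $v_\infty=\vc$;
\item[(c)] the problem is $(P_\rot)$, the $S_k$ have a common axis, and $0<v_\infty<1$.
\end{itemize}
After translations, which are along the axis in case (c), a subsequence converges smoothly to a solution of the same problem with ratio $v_\infty$.
\end{theorem}
\pf
Let $\beta$ be the minimum value function of the problem in question. By upper semicontinuity,
$$
\omega:=\limsup W(S_k)\leq\beta(v_\infty)<8\pi .
$$
We use a blow-up argument. Its second step follows the treatment of the Willmore flow in \cite{KS}.

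\step1 Let $|\II|$ attain its maximum $M_k$ on $S_k$ at $x_k$. Then $M_k\geq1$, because $\int|\II|^2\geq2W\geq8\pi$. The surfaces $\tilde S_k=M_k(S_k-x_k)$ satisfy $|\II|\leq1$ and
\begin{equation}\label{eq:scaled}
\Delta H+2H(H^2-K)=\frac{3\lambda_k}{4\pi M_k^2}\Big(\frac1{v_kM_k}-H\Big).
\end{equation}
By Proposition~\ref{prop:lambda}, $\Delta H$ is uniformly bounded. Locally, $\tilde S_k$ is a graph over a disc of fixed size with uniform $C^2$ bounds. Interior $L^p$ estimates then bound $H$ in $C^{1,1/2}$, and Schauder estimates for the mean curvature equation bound the graph in $C^{3,1/2}$. Alternating between the two equations bounds all derivatives.

By the Arzel\`a--Ascoli theorem for pointed immersions \cite{Smith}, a subsequence converges to a complete, connected, immersed surface $\Sigma$ with $|\II|=1$ at its base point. This means that each compact domain in $\Sigma$ is the smooth limit of diffeomorphic domains in $\tilde S_k$.

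Suppose that $M_k$ is bounded. Then $\Sigma$ has finite area and bounded curvature, so it is compact. Thus the translated surfaces $S_k$ subconverge smoothly to a closed surface of the same genus, with ratio $v_\infty$ and energy at most $\omega$. The limit is embedded by (F1), so it is a solution. In case (c), translations along the axis suffice by (F2), and the limit is a surface of revolution. It remains to exclude $M_k\to\infty$.

\step2 If $M_k\to\infty$, then $\Sigma$ is noncompact, and it is a Willmore surface by \eqref{eq:scaled}. It satisfies $\int|\II|^2\leq32\pi$, as well as \eqref{eq:mono} with right-hand side $\omega$. In particular, it has at most quadratic area growth. As its curvature is bounded, it is properly immersed.

At a double point of $\Sigma$, letting $\sigma\to0$ in \eqref{eq:mono} would give $8\pi\leq\omega$. So $\Sigma$ is embedded. As $\sigma\to\infty$, quadratic area growth and $H\in L^2$ imply $\sigma^{-1}\int_{\Sigma\cap B_\sigma}|H|\to0$. Hence \eqref{eq:mono} gives
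$$
\limsup_{\sigma\to\infty}\frac{{\rm Area}(\Sigma\cap B_\sigma(0))}{\pi\sigma^2}\leq\frac{\omega}{4\pi}<2 .
$$
Choose $q$ outside $\Sigma$ and outside every $\tilde S_k$. By (F4), $\bar\Sigma=i_q(\Sigma)\cup\{q\}$ is a smooth closed Willmore surface, and
$$
W(\bar\Sigma)\leq\liminf W(i_q(\tilde S_k))\leq\omega<8\pi .
$$
The complement of a disc in $\bar\Sigma$ embeds in $S_k$ for large $k$, so the genus of $\bar\Sigma$ is at most that of $S_k$. If it is $0$, then $\bar\Sigma$ is round by (F3). But then $\Sigma$ is a plane, although $|\II|=1$ at its base point. This settles (a) and (c).

\step3 We are left with case (b), where $\omega=2\pi^2$ and $\bar\Sigma$ is a torus. Since $\bar\Sigma$ is smooth at $q$, the surface $\Sigma$ is, outside a compact set, the graph over a plane of a function $u$ with $|D^ju|=O(r^{-j})$ for $j=0,1,2$. Gauss--Bonnet gives $\int_\Sigma K=-4\pi$. By the conformal invariance of $(H^2-K)\,dA$ and by \cite{MN},
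$$
W(\Sigma)=W(\bar\Sigma)-4\pi\geq2\pi^2-4\pi .
$$
Fix a large $R$, and let $\Sigma_R$ be the compact part of $\Sigma$ bounded by the graph over the circle $r=2R$. For large $k$, the corresponding domain in $\tilde S_k$ is a torus with a disc removed, so its complement is a disc. Near its boundary this domain is the graph of a function $u_k$, and $u_k\to u$ smoothly on $R\leq r\leq2R$.

Replace the domain by the graph of $\vartheta(r/R)u_k$ over $r\leq2R$, where $\vartheta$ is a smooth cutoff equal to $0$ on $[0,1]$ and to $1$ near $2$. Undoing the rescaling, we obtain immersed spheres $S_k'$ with
$$
\limsup_{k\to\infty}W(S_k')\leq2\pi^2-W(\Sigma_R)+O(R^{-2}).
$$
As $R\to\infty$, the right-hand side tends to a limit that is at most $4\pi$. For large fixed $R$, the $S_k'$ are thus eventually embedded, by (F1). The surgery involves an area $O(M_k^{-2})$ in a ball of radius $O(M_k^{-1})$. It therefore changes $A$ and $V=\frac13\left|\int x\cdot n\right|$ by $o(1)$, and $v(S_k')\to\vc$. Continuity of $\beta_0$ now gives $\beta_0(\vc)\leq4\pi=\beta_0(1)$, contrary to its strict monotonicity.
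\eop

\section{Step II: Tori just below the Clifford ratio}\label{sec:II}

Combining compactness with the implicit function theorem near the Clifford torus is a strategy used by Ndiaye and Sch\"atzle \cite{NS} for a constraint on the conformal class. Their constraint is M\"obius invariant. Ours is not, so the position of a solution along the M\"obius orbit must be determined as well.

Let $\cK$ be the finite dimensional space of functions $Z\cdot n$ on $T$, where $Z$ is a conformal vector field on $\bR^3$. Weiner \cite{Weiner} proved the following; see also \cite[Section 2]{MoNg}.
\begin{itemize}
\item[(F6)] The second variation of $W$ at $T$ is $\int_T\phi\,L\phi\,dA$, where $L$ is a nonnegative, self-adjoint, elliptic operator of order four whose kernel is $\cK$.
\end{itemize}
Let $X\subset C^{4,1/2}(T)$ and $Y\subset C^{0,1/2}(T)$ consist of the functions $L^2$-orthogonal to $\cK$, and let $\Pi$ be the orthogonal projection onto $Y$. By (F6) and Schauder theory, $L:X\to Y$ is a positive definite isomorphism.

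For small $u\in X$, let $T_u=\{x+u(x)n(x):x\in T\}$. For small $a\in\bR^2=\bR^2\times\{0\}$, put
$$
S(a,u)=\SCT_a(T_u),\qquad \SCT_a(x)=\frac{x+|x|^2a}{1+2a\cdot x+|a|^2|x|^2}.
$$
The special conformal transformation $\SCT_a$ is a M\"obius transformation. The next lemma is a variant of the normalization used in \cite{MoNg}.

\begin{lemma}\label{lem:slice}
If $S_k\to T$ smoothly, then for large $k$ the surface $S_k$ is homothetic to $S(a_k,u_k)$, where $(a_k,u_k)\to0$ in $\bR^2\times X$.
\end{lemma}
\pf
The conformal vector fields are spanned by the infinitesimal homotheties and the fields $Z_a=|x|^2a-2(a\cdot x)x$, $a\in\bR^3$. On $T$ we have $n_3=x_3$ and $|x|^2-1=2x\cdot n$, so $(Z_{e_3}-e_3)\cdot n=0$. Hence $\cK$ is spanned by the normal components of the infinitesimal homotheties, $Z_{e_1}$ and $Z_{e_2}$.

Consider the maps $g=h\circ\SCT_a$, with $h$ a homothety near the identity and $a\in\bR^2$ small. For $S$ near $T$, write $g^{-1}(S)$ as a normal graph over $T$, and let $\Psi_S(h,a)\in\cK$ be the orthogonal projection of the graph function. By the previous paragraph, $\Psi_T$ is a submersion at $(\mathrm{id},0)$, where it vanishes. Since $\Psi_{S_k}\to\Psi_T$ in $C^1$, the maps $\Psi_{S_k}$ have zeros tending to $(\mathrm{id},0)$.
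\eop

Write $W(u)=W(S(a,u))$, which does not depend on $a$, and $J(a,u)=J(S(a,u))$. By \cite[Section 4.3]{YC} and rotational symmetry, the area and volume of $S(a,0)$ are
$$
4\sqrt2\pi^2\big(1+13|a|^2+O(|a|^4)\big)\quad\text{and}\quad2\sqrt2\pi^2\big(1+24|a|^2+O(|a|^4)\big).
$$
Therefore
\begin{equation}\label{eq:Ja}
J(a,0)=J(T)-\tfrac92|a|^2+O(|a|^4).
\end{equation}

\medskip\noindent{\bf Proof of Theorem~\ref{thm:torus}:}~
By Theorem~\ref{thm:known}, only $v_0<\vc$ needs to be considered.

\step1 Let $\nabla_u$ denote the $L^2(T)$-gradient in $u$. Near the origin, define
$$
F:\bR^2\times X\times\bR\to\bR^2\times Y,\qquad
F(a,u,\lambda)=\Big(\partial_aJ(a,u),\ \Pi\nabla_u\big[W(u)-\lambda J(a,u)\big]\Big).
$$
The map $F$ is smooth, since the gradients depend smoothly on $a$, $A$, $V$ and the derivatives of $u$ up to order four. We have $F(0,0,0)=0$. By \eqref{eq:Ja}, the derivative of $F$ in $(a,u)$ at the origin is
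$$
\begin{bmatrix}-9I&*\\0&L\end{bmatrix},
$$
which is invertible. So the zeros of $F$ near the origin form a smooth curve $(a(\lambda),u(\lambda),\lambda)$.

The group $O(2)\times\mathbb Z_2$ of isometries of $T$ acts on $(a,u)$, and $F$ is equivariant. By local uniqueness, the group fixes every point of the curve. Hence $a(\lambda)=0$, and $T_{u(\lambda)}$ has all the symmetries of $T$.

\step2 Let $\zeta=\nabla_uJ(0,0)=\frac3A(H-H_0)$. This function is not zero. It is orthogonal to the spanning set of $\cK$ found in Lemma~\ref{lem:slice}, because $J$ is invariant under homotheties and $\partial_aJ(0,0)=0$. Differentiating $F=0$ along the curve gives $Lu'(0)=\zeta$. Hence, with $b=\int_T\zeta\,L^{-1}\zeta\,dA>0$,
\begin{equation}\label{eq:curve}
J(0,u(\lambda))=J(T)+b\lambda+O(\lambda^2),\qquad W(u(\lambda))=2\pi^2+\tfrac12b\lambda^2+O(\lambda^3).
\end{equation}
After shortening the curve, $J$ is strictly monotone along it.

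\step3 Let $S_k$ be any solutions with ratios $v_k<\vc$ and $v_k\to\vc$. By Theorems~\ref{thm:compact} and \ref{thm:known}, a subsequence converges smoothly to $T$ after homotheties. Since $T$ is a Willmore surface with $H\not\equiv H_0$, equation \eqref{eq:EL} forces $\lambda_k\to0$. By Lemma~\ref{lem:slice}, we may assume $S_k=S(a_k,u_k)$. As $S_k$ is critical for $W-\lambda_kJ$,
$$
\lambda_k\,\partial_aJ(a_k,u_k)=0,\qquad\Pi\nabla_u\big[W(u_k)-\lambda_kJ(a_k,u_k)\big]=0 .
$$
Suppose $\lambda_k=0$ for a large $k$. Then $\Pi\nabla_uW(u_k)=0$, and the inverse function theorem gives $u_k=0$. So $S_k$ is a M\"obius image of $T$, which is impossible because $v_k<\vc$. Thus $\lambda_k\neq0$, and $F(a_k,u_k,\lambda_k)=0$.

The sequence was arbitrary. It follows that every solution with $v_0$ slightly below $\vc$ is homothetic to some $T_{u(\lambda)}$. By $2^\circ$, the ratio $v_0$ determines $\lambda$. This proves uniqueness and symmetry, and \eqref{eq:curve} gives the expansion of $\beta_1$ with $\gamma=1/(2b\vc^2)$.
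\eop

\section{Step III: Nearly round spheres}\label{sec:III}

Expansions in spherical harmonics have long suggested that prolate shapes are preferred near $v_0=1$; see \cite{Seifert}. Branches of critical surfaces of revolution are constructed in \cite{NT}. Our task is to show that every minimizer, with no symmetry assumed, lies on the prolate branch.

\subsection{Expansion at the round sphere}
Let $\cH_\ell$ be the space of spherical harmonics of degree $\ell$, on which $-\Delta$ has the eigenvalue $\mu_\ell=\ell(\ell+1)$. Let $\av{\cdot}$ denote the average over $\bS^2$. In this section, $X\subset C^{4,1/2}(\bS^2)$ and $Y\subset C^{0,1/2}(\bS^2)$ consist of the functions orthogonal to $\cH_0\oplus\cH_1$. For small $w\in X$, consider the surface
$$
S(w)=\{e^{w(x)}x:x\in\bS^2\}.
$$
We write $O_4$ for a smooth function of $w$ that is $O(\|w\|_X^4)$.

\begin{lemma}\label{lem:expand}
The energy and the ratio of $S(w)$ satisfy
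\begin{align*}
W(w)&=4\pi+\pi\av{w\,\Delta(\Delta+2)w}+O_4,\\
J(w)&=\tfrac34\av{|\nabla w|^2-2w^2}+\av{\tfrac32w|\nabla w|^2-\tfrac52w^3}+O_4 .
\end{align*}
For $\xi\in\cH_2$, the latter becomes $J(\xi)=3\av{\xi^2}+2\av{\xi^3}+O_4$.
\end{lemma}
\pf
We have $H=1-\frac12(\Delta+2)w+O(\|w\|^2)$. Inserting this in the formula for $\delta W$ gives the quadratic term of $W$. The inversion $i_0$ maps $S(w)$ to $S(-w)$, so $W$ is even and has no cubic term. Next, since $\av w=0$,
\begin{align*}
A/4\pi&=\av{e^{2w}\sqrt{1+|\nabla w|^2}}=1+\av{2w^2+\tfrac12|\nabla w|^2}+\av{\tfrac43w^3+w|\nabla w|^2}+O_4,\\
3V/4\pi&=\av{e^{3w}}=1+\tfrac92\av{w^2}+\tfrac92\av{w^3}+O_4 .
\end{align*}
Now use $J=\frac32\log(A/4\pi)-\log(3V/4\pi)$. For $\xi\in\cH_2$, we have $\av{|\nabla\xi|^2}=6\av{\xi^2}$ and $\av{\xi|\nabla\xi|^2}=-\frac12\av{\xi^2\Delta\xi}=3\av{\xi^3}$.
\eop

Put $E_\lambda=W-\lambda J$. For every $\lambda$, the point $w=0$ is critical for $E_\lambda$. The quadratic part of $E_\lambda$ there is
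\begin{equation}\label{eq:quad}
\sum_{\ell\geq2}(\mu_\ell-2)\big(\pi\mu_\ell-\tfrac34\lambda\big)\av{w_\ell^2},
\end{equation}
where $w_\ell$ is the component of $w$ in $\cH_\ell$. The projected $L^2$-gradient of $E_\lambda$ is a smooth map from a neighborhood of $0$ in $X$ to $Y$, and its linearization at $0$ is elliptic. By \eqref{eq:quad}, the linearization is invertible if $\lambda<8\pi$, and has kernel $\cH_2$ if $\lambda=8\pi$.

\subsection{The two branches}
Let $P(x)=(3x_3^2-1)/2\in\cH_2$.

\begin{proposition}\label{prop:branch}
There is a smooth curve $w(t)=tP+O(t^2)$ in $X$, defined for small $t\in\bR$, with the following properties.
\begin{itemize}
\item[(i)] If $w\neq0$ is a critical point of $E_\lambda$, and $(w,\lambda)$ is close enough to $(0,8\pi)$, then $w$ coincides with some $w(t)$ after an orthogonal transformation.
\item[(ii)] Each $w(t)$ is invariant under rotations about the $x_3$-axis and under $x_3\mapsto-x_3$.
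\item[(iii)] Along the curve, $J=\frac35t^2+O(t^3)$ and $W=4\pi+8\pi J-\frac{32\pi}{35}t^3+O(t^4)$.
\end{itemize}
\end{proposition}
\pf
We use the Lyapunov--Schmidt reduction.

\step1 Write $w=\xi+\eta$, with $\xi\in\cH_2$ and $\eta\perp\cH_2$. By the implicit function theorem, the component of the critical point equation orthogonal to $\cH_2$ has a unique small solution $\eta=\eta(\xi,\lambda)$. It is smooth and $O(3)$-equivariant. Also $\eta=O(|\xi|^2)$, because \eqref{eq:quad} does not couple different degrees.

If $w$ is critical for $E_\lambda$, then $\xi$ is critical for the $O(3)$-invariant function $\Phi(\xi,\lambda)=E_\lambda(\xi+\eta(\xi,\lambda))$. Moreover, $\xi\neq0$ if $w\neq0$. Since $\eta$ contributes only at fourth order, Lemma~\ref{lem:expand} gives
$$
\Phi(\xi,\lambda)=4\pi+3(8\pi-\lambda)\av{\xi^2}-2\lambda\av{\xi^3}+O(|\xi|^4).
$$

\step2 An element of $\cH_2$ is a traceless quadratic form. After a rotation,
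$$
\xi=\sum_{j=1}^3b_jx_j^2,\qquad b_j=\rho\cos(\theta-2\pi j/3).
$$
Then $\av{\xi^2}=\frac2{15}\sum b_j^2=\frac15\rho^2$ and $\av{\xi^3}=\frac8{105}\sum b_j^3=\frac2{35}\rho^3\cos3\theta$. By Taylor's formula with integral remainder,
\begin{equation}\label{eq:Phi}
\Phi=4\pi+\tfrac35(8\pi-\lambda)\rho^2-\tfrac4{35}\lambda\rho^3\cos3\theta+\rho^4G(\rho,\theta,\lambda),
\end{equation}
where $G$ is smooth for small $\rho\in\bR$. Invariance under permutations of the coordinates makes $G$ even and $2\pi/3$-periodic in $\theta$. So $\partial_\theta G$ vanishes wherever $\sin3\theta$ does, and $|\partial_\theta G|\leq C|\sin3\theta|$. Therefore
$$
|\partial_\theta\Phi|\geq\big(\tfrac{12}{35}\lambda-C|\rho|\big)\,|\rho|^3\,|\sin3\theta| .
$$
At a small nonzero critical point, it follows that $\sin3\theta=0$. Two of the $b_j$ then coincide, and after a permutation $\xi=tP$ with $t\neq0$.

\step3 The line $\xi=tP$ corresponds to $\theta=0$ and $\rho=t$. By \eqref{eq:Phi}, the equation $t^{-1}\partial_t\Phi=0$ reads
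$$
\tfrac65(8\pi-\lambda)-\tfrac{12}{35}\lambda t+O(t^2)=0 .
$$
Its left-hand side is smooth, so it has a unique smooth solution $\lambda=\lambda(t)$ near $8\pi$. Define $w(t)=tP+\eta(tP,\lambda(t))$. Then (i) holds, and (ii) follows from equivariance.

Finally, $\av{P^2}=\frac15$ and $\av{P^3}=\frac2{35}$. The quadratic part of $E_{8\pi}$ has kernel $\cH_2$, so its value at $w(t)$ is $O(t^4)$. Lemma~\ref{lem:expand} now gives $J=\frac35t^2+O(t^3)$ and $E_{8\pi}=4\pi-16\pi\av{P^3}t^3+O(t^4)$, which is (iii).
\eop

\noindent{\bf Proof of Theorem~\ref{thm:sphere}:}~
Let $S_k$ be any solutions of $(P_0)$ with ratios $v_k<1$ and $v_k\to1$. By Theorem~\ref{thm:compact} and Proposition~\ref{prop:lambda}, after homotheties and passage to a subsequence, $S_k\to\bS^2$ smoothly and $\lambda_k\to\lambda_\infty$. The normal components of translations and dilations span $\cH_0\oplus\cH_1$. As in Lemma~\ref{lem:slice}, we may therefore assume $S_k=S(w_k)$, where $w_k\in X\setminus\{0\}$ and $w_k\to0$.

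We claim that $\lambda_\infty=8\pi$. If $\lambda_\infty<8\pi$, the implicit function theorem gives $w_k=0$ for large $k$, which is false. For the opposite inequality, choose $\xi_k\in\cH_2$ of unit norm with $dJ(w_k)\xi_k=0$. By \eqref{eq:second}, the Hessian of $E_{\lambda_k}$ at $w_k$ is nonnegative on $\xi_k$. Passing to the limit and using \eqref{eq:quad}, we get $\lambda_\infty\leq8\pi$.

By Proposition~\ref{prop:branch}(i), every solution with $v_0$ close to $1$ is thus homothetic to some $S(w(t))$ with small $t\neq0$. By (iii) and the smoothness of the curve, exactly two small parameters give the ratio $v_0$, namely
$$
t_\pm=\pm\big(\tfrac53(1-v_0)\big)^{1/2}+O(1-v_0).
$$
Again by (iii), $t_+$ gives strictly less energy than $t_-$. So the solution is $S(w(t_+))$, which is elongated along its axis. Its symmetries follow from (ii), and the expansion of $\beta_0$ from (iii). At both poles $H=1+2t_++O(t_+^2)$, whereas $H_0=1+O(t_+^2)$. The solution is therefore pointed.
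\eop

\section{Step IV: The sign of $H-H_0$ at the poles}\label{sec:IV}

\subsection{The initial value problem at a pole}
Let $S$ be a sphere of revolution satisfying
\begin{equation}\label{eq:gen}
\Delta H+2H(H^2-K)=\alpha-cH
\end{equation}
for constants $\alpha$ and $c$. Parametrize a meridian by the arclength $s$ from a pole $p$. Let $r$ be the distance to the axis. Let $\psi$ be the turning angle, with $\psi(0)=0$ and with its sign chosen so that the principal curvatures are $\psi'$ and $\kappa=\sin\psi/r$. Then
\begin{equation}\label{eq:ODE}
r'=\cos\psi,\qquad\psi'=2H-\kappa,\qquad(rH')'=r\big[\alpha-cH-2H(H-\kappa)^2\big].
\end{equation}
The system is singular at $s=0$; see \cite{Metsch} for a study of its possibly nonsmooth solutions. For smooth solutions, the following elementary lemma is enough.

\begin{lemma}\label{lem:ODE}
Let $h=H(p)$.
\begin{itemize}
\item[(i)] If $\alpha=ch$, then $S$ is a round sphere.
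\item[(ii)] Fix $\ell\in(0,\pi)$. If $h=1$ and $|\alpha|+|c|$ is small enough, then the meridian is longer than $\ell$. As $(\alpha,c)\to0$, we have $r(s)\to\sin s$ and $H(s)\to1$ uniformly on $[0,\ell]$.
\end{itemize}
\end{lemma}
\pf
Put $s_0=1/(|h|+3)$, $d=|\alpha-ch|$ and $m(s)=\max_{[0,s]}|H-h|$. Consider the largest initial subinterval of $[0,s_0]$ on which $m\leq1$ and $|\psi|\leq3/2$. There $r$ is increasing. The identity $(r\sin\psi)'=2Hrr'$ shows that
$$
\kappa(s)=\frac2{r(s)^2}\int_0^sHrr'\,ds
$$
is an average of $H$ over $[0,s]$. Hence $|H-\kappa|\leq2m$ and $|\psi'-h|\leq3m$. In particular, $|\psi|\leq1$.

Integrating the last equation in \eqref{eq:ODE}, and using that $r$ increases, we obtain
$$
|H'|\leq d+Cm,\qquad C=|c|+8(|h|+1).
$$
Gronwall's inequality gives $m(s)\leq d\,se^{Cs}$. So if $d\,e^{C}<1$, the subinterval is all of $[0,s_0]$, and on it
$$
|H-h|+|H'|+|\psi'-h|\leq C'd,
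$$
where $C'$ depends only on $C$. From $s_0$ on, \eqref{eq:ODE} is a regular system for $(r,\psi,H,H')$ as long as $r>0$.

In case (i) we have $d=0$. On $[0,s_0]$ the meridian then agrees with that of a round sphere of mean curvature $h$, or of a plane if $h=0$. This sphere or plane satisfies \eqref{eq:gen}, so the meridians continue to agree. The plane is excluded because $S$ is compact. In case (ii) we have $d\to0$, so the data at $s_0$ tend to those of the unit sphere. The claim follows by continuous dependence on the data and the parameters.
\eop

Equation \eqref{eq:EL} is \eqref{eq:gen} with $c=3\lambda/A$ and $\alpha=cH_0$. By Lemma~\ref{lem:ODE}(i),
\begin{equation}\label{eq:sign}
H\neq H_0\ \text{ at each pole of each solution of $(P_\rot)$ with $v_0<1$.}
\end{equation}

\subsection{Small isoperimetric ratios}
The next lemma can also be read off from the asymptotics in \cite[Theorem 1.2]{Metsch}. Proposition~\ref{prop:lambda} allows a short direct proof.

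\begin{lemma}\label{lem:small}
If $v_0$ is small enough, no solution of $(P_\rot)$ is pointed.
\end{lemma}
\pf
Suppose that $S_k$ are pointed solutions of area $4\pi$ with ratios $v_k\to0$. At either pole, the mean curvature $h_k$ exceeds $H_0=1/v_k$. Dilate $S_k$ by the factor $h_k$. The resulting surface has $H=1$ at that pole. By Proposition~\ref{prop:lambda}, it satisfies \eqref{eq:gen} with
$$
0\leq\alpha\leq c=\frac{3\lambda_k}{4\pi h_k^2}\leq\frac{3\Lambda}{4\pi}v_k^2\to0 .
$$
Fix $\ell\in(0,\pi)$. By Lemma~\ref{lem:ODE}(ii), the cap $s\leq\ell/h_k$ about this pole of $S_k$ has area tending to $0$ and energy tending to $2\pi(1-\cos\ell)$.

The caps about the two poles are disjoint for large $k$, since otherwise they would cover $S_k$. As $W(S_k)<8\pi$, the rest of the surface has energy at most $4\pi(1+\cos\ell)+o(1)$. Applying the Cauchy--Schwarz inequality to the caps and to the rest separately, we find
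$$
\limsup_{k\to\infty}\int_{S_k}|H|\,dA\leq4\pi\sqrt{1+\cos\ell}.
$$
Letting $\ell\to\pi$ gives $\int_{S_k}|H|\to0$. But for any $x_k\in S_k$,
$$
4\pi=A(S_k)=\int_{S_k}H\,(x-x_k)\cdot n\,dA\leq\operatorname{diam}(S_k)\int_{S_k}|H|\,dA,
$$
and the diameters are bounded by (F2). This is a contradiction.
\eop

\subsection{Non-uniqueness}
\noindent{\bf Proof of Theorem~\ref{thm:jump}:}~
A non-round sphere of revolution has only one axis, and $H$ and $H_0$ scale in the same way. Being pointed is thus invariant under homotheties. Define
\begin{align*}
I_+&=\{v_0\in(0,1):(P_\rot)\text{ has a pointed solution}\},\\
I_-&=\{v_0\in(0,1):(P_\rot)\text{ has a solution that is not pointed}\}.
\end{align*}
Since solutions exist, $I_+\cup I_-=(0,1)$. The set $I_-$ is nonempty by Lemma~\ref{lem:small}. The set $I_+$ is nonempty by Theorem~\ref{thm:sphere}, because a rotationally symmetric solution of $(P_0)$ also solves $(P_\rot)$.

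Both sets are closed in $(0,1)$. Indeed, let $v_k\to v_\infty\in(0,1)$. By Theorem~\ref{thm:compact}(c), any corresponding normalized solutions subconverge smoothly to a solution with ratio $v_\infty$, and their poles converge to its poles. If they are pointed, the limit has $H\geq H_0$ at both poles, so it is pointed by \eqref{eq:sign}. If they are not pointed, the limit has $H\leq H_0$ at some pole, so it is not pointed.

As $(0,1)$ is connected, there is a $v_*\in I_+\cap I_-$. At this ratio $(P_\rot)$ has a pointed and a non-pointed solution, and these are not homothetic. If $\beta_0(v_*)=\beta_\rot(v_*)$, both of them solve $(P_0)$. Otherwise $\beta_0(v_*)<\beta_\rot(v_*)$, and no solution of $(P_0)$ is a surface of revolution.
\eop

\section{Final Remarks}
The numbers $\varepsilon$ in Theorems~\ref{thm:torus} and \ref{thm:sphere} come from a compactness argument and are not explicit. The same is true of $v_*$. The computations in \cite{SBL} suggest that $v_*\approx0.65$, the ratio at which the prolate and oblate shapes have equal energy.

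Theorem~\ref{thm:jump} gives non-uniqueness unconditionally for $(P_\rot)$. For $(P_0)$ it shows that uniqueness and rotational symmetry cannot both hold for all ratios, but it does not decide which one fails. We expect that uniqueness fails, and this would follow from a proof that $\beta_0=\beta_\rot$.

In genus 1, Conjecture~\ref{conj}(ii) remains open for $v_0\leq\vc-\varepsilon$. A torus of revolution has no poles, so the sign used in Step IV is not available. It would be interesting to know whether some other invariant separates the solutions of Theorem~\ref{thm:torus} from those with small isoperimetric ratio.

\end{document}
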